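\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Case}[2]{\smallskip\par{\it Case #1:\/ #2}}
\newcommand{\Claim}[2]{\smallskip\par{\it Claim #1:\/ #2}\par}
\newcommand{\WL}[1]{\ensuremath{#1\text{-}\mathrm{WL}}\xspace}
\newcommand{\kWL}{\WL k}
\newcommand{\eq}[1]{\equiv_{#1}}
\newcommand{\cclass}[1]{\ensuremath{\mathcal{C}(#1)}\xspace}
\newcommand{\rclass}[1]{\ensuremath{\mathcal{R}(#1)}\xspace}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}_3}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{cut}}
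\newcommand{\Fr}{\mathit{Fr}}
\newcommand{\Sp}{\mathit{Sp}}

\title{Weisfeiler-Leman Invariance of Subgraph Containment:\\
Matchings and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \rclass k consist of the graphs $F$ whose occurrence as a subgraph is
invariant under the $k$-dimensional Weisfeiler-Leman algorithm (\kWL).
Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky determined \rclass1 and left the
higher dimensions open. We prove that a subgraph-closed class of patterns lies
in some \rclass k if and only if it omits a disjoint union of 3-vertex paths, a
friendship graph, and a disjoint union of two subdivided stars. For the positive
part we show that the matching number is \WL2-invariant, which answers a
question of these authors. For the negative part we show that Exact Matching is
not \kWL-invariant for any $k$. We also find the dimension needed for each star
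forest up to a constant factor, and confirm the conjecture that no graph in
\rclass2 has a 4-clique.
\end{abstract}

\section{Introduction}

The \emph{$k$-dimensional Weisfeiler-Leman algorithm}, or \kWL, colors the
$k$-tuples of vertices of a graph by iterated refinement. Dimension~1 is color
refinement, and dimension~2 computes the coherent configuration of the graph.
We write $G\eq kH$ if \kWL does not distinguish $G$ from $H$. This holds exactly
when $G$ and $H$ satisfy the same sentences of the $(k+1)$-variable counting
logic \cite{CFI}. A graph property or parameter is \emph{\kWL-invariant} if it is
constant on the classes of $\eq k$. Every property definable in fixed-point logic
with counting (FPC) is \kWL-invariant for some $k$; see \cite{Dawar}.

Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky \cite{AFKV} asked which subgraphs
\kWL can count and which it can recognize.

\begin{definition}[\cite{AFKV}]
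A graph $F$ is in \cclass k if the number of subgraphs isomorphic to $F$ is
\kWL-invariant. It is in \rclass k if the existence of such a subgraph is
\kWL-invariant.
\end{definition}

Their main theorem settles dimension~1. Ignoring isolated vertices, \cclass1 is
formed by the stars and $2K_2$, and \rclass1 has three further members,
$P_3+P_2$, $P_3+2P_2$, and $2P_3$. Counting has since been settled in all
dimensions by Neuen \cite{Neuen} (see also Lanzinger and Barcel\'o \cite{LB}):
$F\in\cclass k$ if and only if all homomorphic images of $F$ have treewidth at
most $k$. In particular, a subgraph-closed class lies in some \cclass k exactly
when it omits some matching graph $sK_2$.

Recognition behaves differently. Anderson, Dawar, and Holm \cite{ADH} used the
ellipsoid method to define the matching number in FPC, so some \rclass k contains
all $sK_2$. Whether $k=2$ suffices was posed as an open problem in \cite{AFKV}.
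The fractional matching number is \WL1-invariant \cite{AFKV2}, while the number
of perfect matchings is not invariant in any dimension \cite{DW}. On the negative
side, \cite{AFKV} shows that each \rclass k contains only finitely many cycles and
that \rclass2 contains no graph with a unique 4-clique, and conjectures that
uniqueness is irrelevant. We know of no classification for recognition beyond
dimension~1.

\subsection*{Our results}

\paragraph{\textit{The matching number is \WL2-invariant.}}
Thus \rclass2 contains all matching graphs (Corollary \ref{cor:nu}). The
dimension is optimal, as $C_6\eq12C_3$. The result also covers the maximum weight
of a perfect matching. Its proof shows that, in a coherent configuration, a
minimum odd cut is attained at a class of a definable equivalence relation.

\paragraph{\textit{Complete description of the subgraph-closed classes of bounded dimension.}}
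The \emph{friendship graph} $\Fr_s$ consists of $s$ triangles sharing one vertex.
The \emph{spider} $\Sp_s$ is the star $K_{1,s}$ with every edge subdivided once.
Our main result (Theorem \ref{thm:main}) is the following dichotomy.
\begin{quote}
A class of graphs closed under taking subgraphs is contained in some \rclass k if
and only if, for some $s$, it contains none of
$$sP_3,\qquad \Fr_s,\qquad 2\,\Sp_s.$$
\end{quote}

The closest algorithmic result is due to Jansen and Marx \cite{JM}. They call a
class \emph{matching-splittable} if each member has maximum degree at most~1 after
the deletion of boundedly many vertices. For a hereditary class of patterns, they
show that subgraph testing takes randomized polynomial time if the class is
matching-splittable, and is NP-hard otherwise. We prove that their condition is
necessary for bounded dimension (Theorem \ref{thm:hered}). By the dichotomy, it is
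not sufficient. The reason is the \textsc{Exact Matching} problem \cite{PY}, which
asks for a perfect matching with a prescribed number of red edges. We show that it
is not \kWL-invariant for any $k$, and hence is not definable in FPC
(Theorem~\ref{thm:exact}).

\paragraph{\textit{Individual patterns.}}
Two results need no closure assumption.
\begin{itemize}
\item
All members of \rclass1 are star forests. For an arbitrary star forest $F$ in
which $t$ stars have at least two leaves, the least $k$ with $F\in\rclass k$ is
$\Theta(t+1)$ (Theorem \ref{thm:stars}).
\item
The core of every graph in \rclass k has treewidth at most $k$
(Theorem \ref{thm:core}). Hence every graph in \rclass2 is 3-colorable, which
proves the 4-clique conjecture. This needs only standard tools.
\end{itemize}

\paragraph{Notation.}
A graph $G$ has $v(G)$ vertices and $e(G)$ edges, and $N(u)$ is the neighborhood
of a vertex $u$. An \emph{arc} is an ordered pair of adjacent vertices. Disjoint
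unions are written $G+H$ and $sG$. The path $P_s$ has $s$ vertices. A
\emph{colored graph} may have colors on both vertices and edges. The indicator
vector of a set $U$ or a vertex $u$ is $\one_U$ or $\one_u$.

\section{Invariance of the matching number}\label{s:match}

We use Hella's \emph{bijection game} \cite{Hella} on colored graphs $G$ and $H$ of
equal order. In each round Spoiler lifts a pair of pebbles, Duplicator names a
bijection $f:V(G)\to V(H)$, and Spoiler places the pair on some $u$ and $f(u)$.
Duplicator wins if the pebbles always define a color-preserving partial
isomorphism. We have $G\eq kH$ if and only if she wins with $k+1$ pairs of
pebbles \cite{CFI,Hella}.

\begin{lemma}\label{lem:game}\hfill
\begin{enumerate}[\bf 1.]
\item
Let $G\eq{k+m}H$, and let $a_1,\dots,a_m$ be distinct vertices of $G$. There is a
partial isomorphism $a_i\mapsto b_i$ to $H$ such that deleting these vertices
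leaves \kWL-equivalent graphs, even if each remaining vertex is colored by the
indices of its deleted neighbors.
\item
The relation $G\eq kH$ is preserved if we add to both graphs an isolated vertex of
a new color. It is also preserved if we redefine colors and adjacency by a rule
that, for each vertex or pair, depends only on the colored subgraph it induces.
\item
Let $G\eq{2k+1}H$. For each arc $(u,v)$ of either graph, attach a new copy of a
colored graph that depends only on the color of $uv$, identifying two specified
vertices of it with $u$ and $v$. The resulting graphs are \kWL-equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, leave $m$ pebbles on $a_1,\dots,a_m$. For Part 2, Duplicator keeps her
strategy and maps the new vertex to the new vertex. For Part 3, represent a new
vertex by its arc and an old vertex $u$ by $(u,u)$, so that each pebble is
simulated by two. Duplicator's answers to two consecutive moves give a bijection
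$V(G)^2\to V(H)^2$ that preserves equality, adjacency, and colors. She plays the
bijection that it induces on the enlarged graphs.
\end{proof}

By Part 2 we may add a fixed graph to both $G$ and $H$ and join its vertices to
prescribed color classes. We will do so without further comment.

\begin{theorem}\label{thm:match}
Let $G\eq2H$ be colored graphs, and let $M$ be a perfect matching of $G$. There is
a probability distribution on the perfect matchings of $H$ under which the expected
number of edges of each color is the same as in~$M$.
\end{theorem}

\begin{corollary}\label{cor:nu}
The matching number is \WL2-invariant. Equivalently, $sK_2\in\rclass2$ for all~$s$.
\end{corollary}

\begin{proof}
A graph on $n\ge2s$ vertices contains $sK_2$ if and only if it has a perfect
matching after we add $n-2s$ independent vertices joined to all old vertices.
\end{proof}

The proof of Theorem \ref{thm:match} takes the rest of this section.

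\subsection{Coherent algebras}

We recall some standard facts \cite{Higman}. A \emph{coherent algebra} on $V$ is a
space $\Al$ of real $V\times V$ matrices that contains $I$ and the all-ones matrix
$J$ and is closed under transposition, the matrix product, and the entrywise
product $\circ$. It has a unique basis of 0-1 matrices with sum $J$, called the
\emph{basis relations}. We identify relations with 0-1 matrices, and subsets of $V$
and functions on $V$ with diagonal matrices. Any such object is \emph{definable} if
its matrix is in $\Al$. The minimal nonempty definable subsets of $V$ are the
\emph{fibers}.

Entrywise functions and row sums of definable matrices are definable. Each basis
relation $R$ lies in $X\times Y$ for some fibers $X,Y$, and it has out-degree
$|R|/|X|$ on $X$ and in-degree $|R|/|Y|$ on $Y$. The equivalence relation generated
by a definable relation is definable.

A \emph{block} is a class of a definable equivalence relation. Singletons and
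nonempty definable sets are blocks, but a block need not be definable.

The stable \WL2 color classes of $G$ are the basis relations of a coherent algebra
$\Al_G$. If $G\eq2H$, matching classes of equal color gives a linear bijection
$N\mapsto N^*$ from $\Al_H$ to $\Al_G$. It preserves both products, transposition,
the sum of entries, and the original colors.

\subsection{Edge connectivity of a basis relation}

For an irreflexive basis relation $R\subseteq X\times Y$, let $\Gamma_R$ be the
graph on $X\cup Y$ with the edges $uv$, $(u,v)\in R$. For association schemes, the
next lemma is a conjecture of Godsil \cite{Godsil} recently proved by Sun, Yang,
and Xu \cite{SYX}. We need its extension to biregular graphs. As in \cite{SYX}, we
use effective resistances, and the contraction in Case~2 follows that paper. The
averaging in Case~1 removes most of the case analysis.

\begin{lemma}\label{lem:conn}
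Suppose that $|X|\ge|Y|$, and let $a$ be the degree in $\Gamma_R$ of the vertices
of $X$. Then every component of $\Gamma_R$ is $a$-edge-connected.
\end{lemma}

\begin{proof}
Every edge has one end of degree $a$ and one of degree $b$, where $b\ge a$ is the
degree on $Y$. The Laplacian $L$ of $\Gamma_R$ is definable. So is its
pseudoinverse $L^+$, being a polynomial in $L$. Hence all edges $uv$ have the same
effective resistance $r=L^+_{uu}+L^+_{vv}-2L^+_{uv}$. From now on we work in one
component, with $n$ vertices and $m$ edges. Foster's theorem \cite{Foster} says that
the resistances of the edges sum to $n-1$. Since $n=m(1/a+1/b)$,
\begin{equation}\label{eq:foster}
r<\frac1a+\frac1b.
\end{equation}

Suppose that a minimum cut $(U,\bar U)$ has $\lambda\le a-1$ edges. Then $a\ge2$
and $r<1$, so there is no bridge. Thus $\lambda\ge2$ and $a\ge3$. Let $d_w$ be the
degree of a vertex $w$, and let $p_w$ be the number of cut edges at $w$. Neither side
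is a single vertex, so minimality gives $p_w\le d_w/2$. Call $w$ \emph{inner} if
$p_w=0$.

\Case1{Every non-inner vertex has at least two inner neighbors.}
Write $\En(\phi,\psi)=\phi^\top L\psi$ and $\En(\phi)=\En(\phi,\phi)$. By Dirichlet's
principle, every edge $uv$ and every vector $\phi$ satisfy
\begin{equation}\label{eq:dir}
r\ge2(\phi(u)-\phi(v))-\En(\phi).
\end{equation}
Below, sums over $uv$ range over the cut edges, with $u\in U$. Put
$$g_{uv}=\frac{\one_u}{d_u}-\frac{\one_v}{d_v},\qquad f=\one_U-\sum_{uv}g_{uv}.$$
Then $\En(g_{uv})=\frac1a+\frac1b+\frac2{ab}$ and
$$\sum_{uv}\bigl(f(u)-f(v)-\En(g_{uv},f)\bigr)=\En(\one_U,f)-\En(\one_U-f,f)=\En(f).$$
Apply \eqref{eq:dir} to $\phi=g_{uv}+f/\lambda$ and sum over the cut. This gives
$$\lambda r\ge\lambda\Bigl(\frac1a+\frac1b-\frac2{ab}\Bigr)+\frac{\En(f)}\lambda,$$
so $\En(f)<2\lambda^2/(ab)$ by \eqref{eq:foster}.

On the other hand, $f(w)=1-p_w/d_w$ on $U$ and $f(w)=p_w/d_w$ on $\bar U$. Put
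$t_{uv}=p_u/d_u+p_v/d_v$. A cut edge contributes $(1-t_{uv})^2$ to $\En(f)$. The edges
between non-inner and inner vertices contribute at least
$2\sum_w(p_w/d_w)^2\ge\frac2b\sum_{uv}t_{uv}$. Therefore
$$\En(f)\ge\sum_{uv}\Bigl((1-t_{uv})^2+\frac{2t_{uv}}b\Bigr)
\ge\lambda\Bigl(\frac2b-\frac1{b^2}\Bigr)
\ge\lambda\,\frac{2(a-1)}{ab}\ge\frac{2\lambda^2}{ab},$$
a contradiction.

\Case2{Some non-inner vertex $w$, say in $U$, has at most one inner neighbor.}
There are at most $\lambda-p_w$ other non-inner vertices in $U$, so
$$a\le d_w\le p_w+1+(\lambda-p_w)\le a.$$
Hence $d_w=a=\lambda+1$, and $w$ has $\lambda-p_w>0$ neighbors in $U$ that lie on
exactly one cut edge each. Let $u$ be one of them, with cut edge $uv$. Then $d_u=b$,
$d_v=a$, and $q:=p_v\le a/2$.

Contract each of $U\setminus\{u\}$ and $\bar U\setminus\{v\}$ to a vertex. This does
not increase resistances. The edge $uv$ is now parallel to a series connection of two
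conductances, $b-1$ and
$$C=q-1+\frac{(a-q)(a-1-q)}{2a-1-2q}\le\frac{2a+2q-5}4.$$
Thus $1/r\le1+\bigl(\frac1{b-1}+\frac1C\bigr)^{-1}$. The right-hand side is at most
$ab/(a+b)$, contrary to \eqref{eq:foster}, provided that
$$C\le h(a,b):=\Bigl(1-\frac1b\Bigr)\Bigl(a-1-\frac ab\Bigr).$$
The function $h$ increases with $b$, and $h(a,a)=a-3+2/a$. We check all values of~$a$.
\begin{itemize}
\item If $a\ge6$, then $C\le(3a-5)/4\le h(a,a)$.
\item If $a=5$, then $q\le2$ and $C\le9/4<h(5,5)$.
\item If $a=4$, then $b\ge5$, since a 4-regular graph has no cut of size~3. Here
$C\le7/4<44/25=h(4,5)$.
\item If $a=3$, then $q=1$ and $C=2/3=h(3,3)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Minimum odd cuts}

Let $\Al$ be a coherent algebra on $V$, and let $T\subseteq V$ be a definable set of
even size. A set $U\subseteq V$ is \emph{odd} if $|U\cap T|$ is odd. A
\emph{weighting} is a symmetric nonnegative matrix $x\in\Al$ with zero diagonal. Put
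$\cut(U)=\sum_{u\in U,\,v\notin U}x_{uv}$. The \emph{degree} of $u$ is $\cut(\{u\})$,
and its \emph{neighbors} are the $v$ with $x_{uv}>0$.

\begin{lemma}\label{lem:odd}
If $\cut(U)\ge1$ for all odd blocks $U$, then $\cut(U)\ge1$ for all odd sets~$U$.
\end{lemma}

The proof adapts two classical tools, contraction of tight cuts and splitting off
(see \cite{Schrijver}), so that they respect the algebra.

\begin{proof}
Call an odd set $W$ \emph{violated} if $\cut(W)<1$. Suppose that the lemma fails. The
next three claims hold for every counterexample with $|V|$ minimum.

\Claim A{No violated set is a union of classes of a definable equivalence relation
$\eps$ other than equality.}
Let $S$ be the $V\times(V/\eps)$ incidence matrix, so that $\eps=SS^\top$. Let
$\Delta\in\Al$ be the diagonal matrix of the row sums of $\eps$. Since
$S^\top\Delta^{-1}S=I$, the matrices $N$ with $SNS^\top\in\Al$ form a coherent algebra
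on $V/\eps$. It contains $S^\top xS$, whose off-diagonal part we take as the weighting.
The odd classes form a definable set, which we take as the new $T$. Taking preimages
preserves parities and cuts, and it sends blocks to blocks. A violated union of classes
would thus give a smaller counterexample.

\Claim B{A block $U$ with $|U|\le|V|-2$ contains no violated set.}
Let $U$ be a class of the definable equivalence relation $\eps$. The restrictions to
$U\times U$ of the matrices in $\Al$ form a coherent algebra $\Al_U$, because
$(N\circ\eps)(N'\circ\eps)$ restricts to the product of the restrictions of $N$ and
$N'$. Every block of $\Al_U$ is a block of $\Al$. Indeed, an equivalence relation in
$\Al_U$ is the restriction of a definable relation $Q\subseteq\eps$, and the
equivalence relation generated by $Q$ has the same classes inside~$U$.

Contract $V\setminus U$ to a vertex $\infty$, and put $\infty$ into $T$ if $U$ is odd.
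To the basis relations of $\Al_U$ add $\{(\infty,\infty)\}$, and $Z\times\{\infty\}$ and
$\{\infty\}\times Z$ for each fiber $Z$ of $\Al_U$. This gives a coherent algebra on
$U\cup\{\infty\}$. It contains the contracted weighting, as the weights at $\infty$ are
row sums of $x\circ(J-\eps)$. An odd block of the new algebra that avoids $\infty$ is a
block of $\Al_U$. One that contains $\infty$ is the complement of an odd definable set
of $\Al_U$. In both cases its cut is at least~1. By minimality of $|V|$, the new
instance has no violated set.

\Claim C{Every odd block $U$ with $2\le|U|\le|V|-2$ has $\cut(U)>1$.}
Suppose that $\cut(U)=1$, where $U$ is a class of $\eps$. Let $\mathcal U$ consist of
the classes of $\eps$ with the same size, parity, and cut as $U$. These three data of
the class of a vertex are definable functions of the vertex. Hence the equivalence
relation whose non-singleton classes are the members of $\mathcal U$ is definable.

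Let a violated set $W$ split some $U'\in\mathcal U$. If $W\cap U'$ is odd, then so is
$W\cup U'$, and submodularity and Claim~B give
$$\cut(W\cup U')\le\cut(W)+\cut(U')-\cut(W\cap U')\le\cut(W).$$
Otherwise $U'\setminus W$ and $W\setminus U'$ are odd, and likewise
$$\cut(W\setminus U')\le\cut(W)+\cut(U')-\cut(U'\setminus W)\le\cut(W).$$
Repeating this step, we reach a violated set that splits no member of $\mathcal U$.
This contradicts Claim~A.

\smallskip
Now fix $\Al$, $T$, and a violated set $W_0$ with cut $\mu<1$. Among the weightings
that satisfy the hypothesis of the lemma and have $\cut(W_0)\le\mu$, choose $x$ of
minimum total weight. Let $W$ be an odd set of minimum cut for this $x$. The vertices
of $T$ have degree at least~1, so we may choose a largest fiber $X$ among those of
positive degree. Let $d$ be its degree.

We show that there is a basis relation $R\subseteq X\times V$ of positive weight $x_R$
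such that $W$ separates no edge of $\Gamma_R$. The equivalence relation generated by
$R$ then contradicts Claim~A.

\Case1{$d\ge1$.}
By the choice of $X$, Lemma \ref{lem:conn} applies to every $R\subseteq X\times V$ of
positive weight. Let $a_R$ be the degree of $\Gamma_R$ on $X$. Distinct graphs
$\Gamma_R$ are edge-disjoint, and $\sum x_Ra_R=d$ when each graph is counted once. If
$W$ separated an edge of each of them, we would have $\cut(W)\ge d\ge1$.

\Case2{$d<1$.}
Then $X\cap T=\emptyset$. Suppose that the vertices of $X$ have at least two neighbors.
For each $v\in X$ and each pair $\{u,w\}$ of distinct neighbors of $v$, subtract
$\eta\,x_{uv}x_{vw}$ from the weights of $uv$ and $vw$, and add it to the weight of
$uw$. Here $\eta>0$ is small, and all changes are simultaneous. If $D$ is the diagonal
matrix of $X$, the total change at an off-diagonal entry $(u,v)$ is
$$\eta\,\bigl((xDx)_{uv}-x_{uv}(d-x_{uv})(D_{uu}+D_{vv})\bigr).$$
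So the result is again a weighting. No cut increases, the total weight decreases, and
degrees outside $X$ do not change. By Claim~C, an odd block of cut exactly~1 is $\{t\}$
or $V\setminus\{t\}$ with $t\in T$, and its cut does not change. For small $\eta$ the
hypothesis therefore still holds, contrary to the choice of~$x$.

Thus each $v\in X$ has exactly one neighbor. The set $W$ does not separate $v$ from it,
since moving $v$ would decrease the cut and keep the parity. This gives the required~$R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:match}}

View $M$ as a symmetric 0-1 matrix, and average it over each basis relation of $\Al_G$.
Write the result as $x^*$ with $x\in\Al_H$. Then $x$ is a weighting supported on the
edges of $H$. With $\langle\cdot,\cdot\rangle$ denoting the entrywise inner product,
\begin{equation}\label{eq:transfer}
\langle x,N\rangle=\langle M,N^*\rangle\quad\text{for all }N\in\Al_H.
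\end{equation}
Taking $N=X\times V(H)$ for each fiber $X$ shows that all degrees are equal to~1.

Let $T=V(H)$, and let $U$ be an odd class of a definable equivalence relation $\eps$.
Suppose that $\ell$ classes have the same size and cut as $U$, and let $Z$ be their
union. The relation $Q=\eps\cap(Z\times Z)$ is definable and symmetric, has diagonal
$Z$, and satisfies $Q^2=|U|\,Q$. These identities carry over to $Q^*$. Hence $Q^*$ is an
equivalence relation on $Z^*$ with $\ell$ classes of the odd size $|U|$, and an edge of
$M$ leaves each class. For $N=(Z\times V(H))\setminus Q$ we obtain
$$\ell\cdot\cut(U)=\langle x,N\rangle=\langle M,N^*\rangle\ge\ell.$$
By Lemma \ref{lem:odd}, every set of odd size has cut at least~1.

Edmonds' theorem \cite{Edmonds} states that a nonnegative edge weighting with all
degrees equal to~1 and all odd cuts at least~1 is a convex combination of perfect
matchings. This gives the distribution. The expected numbers of edges are obtained by
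applying \eqref{eq:transfer} to each edge color.\qed

\section{Invariance of subgraph containment}\label{s:R}

Let $\sigma(F)$ be the largest $s$ such that $F$ contains $sP_3$, $\Fr_s$, or $2\,\Sp_s$
as a subgraph, with $\sigma(F)=0$ if there is no such $s\ge1$.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds for every graph $F$ and every
$k\ge1$.
\begin{enumerate}[\bf 1.]
\item If $k\ge6\,\sigma(F)^2+7\,\sigma(F)+2$, then $F\in\rclass k$.
\item If $\sigma(F)\ge2^{ck}$, then some subgraph of $F$ is not in \rclass k.
\end{enumerate}
Consequently, a subgraph-closed class is contained in some \rclass k if and only if
$\sigma$ is bounded on it.
\end{theorem}

The two parts are proved in the next two subsections.

\subsection{Membership in \rclass k}

Let $S\subseteq V(F)$. The \emph{type} of an edge $yz$ of $F-S$ is the unordered pair
$\{N(y)\cap S,\,N(z)\cap S\}$. We write $\{\alpha,\beta\}\le\{\alpha',\beta'\}$ if
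$\alpha\subseteq\alpha'$ and $\beta\subseteq\beta'$, possibly after swapping $\alpha'$
and $\beta'$.

\begin{lemma}\label{lem:upper}
Suppose that $F-S$ has maximum degree at most~1 and that each of its edges has type
$\theta_1$ or $\theta_2$, where $\theta_1\le\theta_2$. Then $F\in\rclass{|S|+2}$.
\end{lemma}

\begin{proof}
Let $G\eq{|S|+2}H$, and let $\phi$ embed $F$ in $G$. Lemma \ref{lem:game}.1, applied to
$\phi(S)$, gives an embedding $\psi$ of $F[S]$ in $H$. Delete the images of $S$, and
label each remaining vertex by the set of those $s\in S$ whose image was adjacent to it.
The labeled graphs are \WL2-equivalent, and the labels assign a type to each edge.

Modify both graphs as follows. Keep only the edges of type at least $\theta_1$, and color
red those of type at least $\theta_2$. For each isolated vertex $z$ of $F-S$, add a vertex
joined to the old vertices whose label contains $N(z)$. Finally, add $v(G)-v(F)$ vertices
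joined to all old vertices. The graphs remain \WL2-equivalent.

The new vertices are independent, so a perfect matching has exactly $e(F-S)$ edges between
old vertices. Let $F-S$ have $m$ edges of type $\theta_2$. The given map on $S$ extends to
an embedding of $F$ if and only if the modified graph has a perfect matching with at least
$m$ red edges. This holds for $G$, and hence for $H$ by Theorem \ref{thm:match}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 1]
Put $s=\sigma(F)$. Let $S_0$ be the vertex set of a maximal family of disjoint copies of
$P_3$. Then $|S_0|\le3s$, and $F-S_0$ has maximum degree at most~1. If $S_0$ is empty,
Lemma \ref{lem:upper} applies directly.

Otherwise, call an edge of $F-S_0$ \emph{attached} to $u\in S_0$ if it has an end adjacent
to $u$. Let $u_0$ have the most attached edges. Any other vertex of $S_0$ has at most
$2s+1$, since $F$ does not contain $2\,\Sp_{s+1}$. At most $s$ edges of $F-S_0$ form a
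triangle with $u_0$. Obtain $S$ from $S_0$ by adding one end of each edge that is attached
to a vertex other than $u_0$ or forms a triangle with $u_0$. Then
$|S|\le3s+3s(2s+1)+s=6s^2+7s$. Every edge of $F-S$ has type $\{\emptyset,\emptyset\}$ or
$\{\{u_0\},\emptyset\}$, so Lemma \ref{lem:upper} applies.
\end{proof}

\subsection{Non-membership in \rclass k}

All our witnesses come from the Cai-F\"urer-Immerman construction \cite{CFI}, taken over
$\FF$ as in \cite{ABDawar}. Let $B$ be a connected graph with a fixed orientation and a
fixed vertex $v_0$. For $y\in\FF^{E(B)}$, let $\partial y(v)$ be the sum of $y$ over the
edges leaving $v$ minus the sum over those entering $v$. The entries of $\partial y$ sum to
zero, so the system $\partial y=\one_{v_0}$ has no solution.

For $\gamma\in\FF^{V(B)}$, let $A_v=A_v(\gamma)$ be the set of assignments $y$ to the edges
at $v$ with $\partial y(v)=\gamma(v)$. For an edge $e$, let $A_e=\FF$. A vector
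$t\in\FF^{E(B)}$ can be added to an element of either kind by using the relevant
coordinates. Consider colored graphs $X(\gamma)$ whose vertex set consists of copies of the
sets $A_v$ and $A_e$, the numbers of copies being independent of $\gamma$. Call this family
\emph{admissible} if
\begin{enumerate}[(i)]
\item adding $t$ is an isomorphism from $X(\gamma)$ to $X(\gamma+\partial t)$, and
\item $X(\gamma)$ and $X(\gamma')$ coincide outside the copies of $A_r$ whenever $\gamma$
and $\gamma'$ differ only at~$r$.
\end{enumerate}
The following argument is standard; cf.\ \cite{ABDawar,DR,Neuen}.

\begin{lemma}\label{lem:cfi}
If $B$ has treewidth more than $k$, then $X(0)\eq kX(\one_{v_0})$ for every admissible
family.
\end{lemma}

\begin{proof}
By the theorem of Seymour and Thomas \cite{ST}, one can assign to each $Z\subseteq V(B)$
with $|Z|\le k+1$ a component $\beta(Z)$ of $B-Z$ so that $Z\subseteq Z'$ implies
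$\beta(Z')\subseteq\beta(Z)$. Anchor the copies of $A_v$ at $v$, and the copies of $A_e$ at
a fixed end of $e$. Let $Z$ be the set of anchors of the pebbled vertices.

Duplicator maintains a vertex $r\in\beta(Z)$ and a vector $t$ with
$\partial t=\one_{v_0}-\one_r$, such that adding $t$ takes each pebble in $X(0)$ to its
partner. By (ii) the pebbled vertices lie in the common part of $X(0)$ and $X(\one_r)$, so
by (i) the position is a partial isomorphism. Initially $r=v_0$ and $t=0$.

Let $Z_0$ be the set of anchors after a pebble is lifted. For a copy anchored at $z$, choose
$r'\in\beta(Z_0\cup\{z\})$. Obtain $t'$ by adding to $t$ a unit flow along a path from $r$
to $r'$ in $\beta(Z_0)$. Duplicator maps this copy by adding $t'$. As
$\partial t'=\one_{v_0}-\one_{r'}$ and $r'\ne z$, this is a bijection onto the corresponding
copy. Since $t'$ and $t$ agree on the edges meeting $Z_0$, she can continue with $r'$
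and~$t'$.
\end{proof}

The \emph{core} of $F$ is a smallest subgraph to which $F$ has a homomorphism. All its
endomorphisms are automorphisms. The next proof combines a blow-up with the way cores are
used by Atserias, Bulatov, and Dalmau \cite{ABDalmau}.

\begin{theorem}\label{thm:core}
If $F\in\rclass k$, then the core of $F$ has treewidth at most $k$. In particular, $F$ is
$(k+1)$-colorable and does not contain $K_{k+2}$.
\end{theorem}

\begin{proof}
Suppose that a component $B$ of the core $C$ has treewidth more than $k$. Let $X(\gamma)$
have $v(F)$ copies of each $A_v$. For each edge $uv$ of $B$, join the elements of copies of
$A_u$ and $A_v$ that agree on $uv$. Obtain $G$ and $H$ from $X(0)$ and $X(\one_{v_0})$ by
adding the other components of $C$, with every vertex replaced by $v(F)$ twins. Then
$G\eq kH$ by Lemma \ref{lem:cfi}.

Using the zero assignments, we find in $G$ the graph $C$ with every vertex replaced by
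$v(F)$ twins. So $G$ contains $F$. If $H$ contains $F$, there is a homomorphism
$h:C\to H$. Composed with the natural projection $H\to C$ it is an automorphism, which we
may assume to be the identity. The assignments $h(v)$, $v\in V(B)$, then form a solution
of $\partial y=\one_{v_0}$, a contradiction.
\end{proof}

A perfect matching is \emph{rainbow} if it has exactly one edge of each color. The next
lemma is the source of the remaining lower bounds. Its main point is a gadget that copies
a value although every color class is invariant under translations.

\begin{lemma}\label{lem:rainbow}
For each $k$ there are edge-colored graphs $G\eq kH$ with $O(k)$ edges such that $G$ has a
rainbow perfect matching and $H$ has none. In both graphs, every matching has at most four
edges of each color.
\end{lemma}

\begin{proof}
Let $B$ be a connected cubic graph with $O(k)$ vertices and treewidth more than $k$; cubic
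expanders provide such graphs \cite{GM}. At each vertex, give its three edges the numbers
$3,2,2$. Let $n_e$ be the sum of the two numbers given to $e$.

The graph $X(\gamma)$ has one copy of each $A_v$. For each edge $e$ and each
$j\in\mathbb Z/n_e$, it has five copies $P^j,Q^j,M^j_0,M^j_1,M^j_2$ of $A_e$. Distribute the
$n_e$ sets $M_0^j$ between the two ends of $e$ according to their numbers. Each of the
following edge sets gets a color of its own.
\begin{enumerate}[(a)]
\item
For each $e$, $j$, and $i\in\FF$, the edges from $y\in M_i^j$ to $y+i\in P^j$. As another
color, the edges from $y\in M_i^j$ to $y-i\in Q^j$.
\item
For each $e$ and $j$, the edges from $y\in M_2^j$ to $y\in M_1^{j+1}$.
\item
For each set $M_0^j$ of $e$ given to $v$, the edges from $z\in A_v$ to $z_e\in M_0^j$.
\item
For each $v$, all edges inside the 9-element set $A_v$.
\end{enumerate}
No color has five disjoint edges. The family is admissible, so $G=X(0)$ and
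$H=X(\one_{v_0})$ are \kWL-equivalent.

Suppose that $X(\gamma)$ has a rainbow perfect matching. Fix $e$ and $j$, and let $p(i)$ and
$q(i)$ be the elements of $M_i^j$ matched into $P^j$ and $Q^j$. The maps $i\mapsto p(i)+i$
and $i\mapsto q(i)-i$ are permutations of $\FF$, and hence affine with slope $\pm1$. So $p$
is affine with slope $0$ or $1$, and $q$ is affine with slope $0$ or $-1$. As $p(i)\ne q(i)$
for all $i$, the slopes are equal. Thus $p$ and $q$ are constant, and the same element is
left over in $M_0^j$, $M_1^j$, and $M_2^j$. By (b), this element $y_e$ does not depend
on~$j$.

The seven matching edges of kind (c) at $v$ end in distinct points of the affine plane
$A_v$. These points lie on the three lines $\{z:z_e=y_e\}$, $e\ni v$. The lines are pairwise
non-parallel, so they cover only six points unless they are concurrent. Therefore they are
concurrent, which means that $\partial y(v)=\gamma(v)$. It follows that $H$ has no rainbow
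perfect matching.

In $G$, take $p\equiv1$ and $q\equiv2$, so that $y=0$. In each $A_v$, use the whole line of
the edge numbered~3 and the nonzero points of the other two lines. Match the remaining two
points by (d).
\end{proof}

\begin{theorem}\label{thm:stars}
There is a constant $c$ with the following property. If $F$ is a star forest in which $t$
stars have at least two leaves, then $F\in\rclass{t+2}$, and $F\notin\rclass k$ whenever
$t\ge ck$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem:upper} with $S$ the set of the $t$ centers.

For the second, take $G\eq{2k+1}H$ from Lemma \ref{lem:rainbow}. Let each graph have $n$
colors, $2n$ vertices, and $m=O(k)$ arcs. If $t\ge2m$, then $F$ has $m$ components equal to
$P_3$, or $m$ stars with at least three leaves. We may assume that $F$ consists of these $m$
stars. Indeed, as noted in \cite{AFKV} for $k=1$, adding the same star or isolated vertex to
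a star forest and to both its witnesses gives witnesses again.

Transform $G$ and $H$ as follows. For each arc $(u,v)$ add an \emph{arc vertex} adjacent to
$u$ and $v$, and delete the old edges. Let $D_i$ be the set of arc vertices of color $i$.
Allot $|D_i|$ stars of $F$ to color $i$, one \emph{main} and the others \emph{auxiliary}.
For an auxiliary star $K_{1,d}$, add a copy of $K_{1,d-1}$ and join its center to all of
$D_i$. For a main star $K_{1,d}$, add $d-2$ vertices joined to all of $D_i$. The resulting
uncolored graphs $G'$ and $H'$ have $v(F)$ vertices, and $G'\eq kH'$ by
Lemma \ref{lem:game}. A rainbow perfect matching of $G$ gives a copy of $F$ in $G'$: center
the main stars at arcs of the matching, and use the other arc vertices to complete the
auxiliary stars.

Suppose that $H'$ contains a copy of $F$, necessarily spanning. Each of the $m-n$ auxiliary
centers has a neighbor of degree~1, so it is a center in the copy. Its star contains no
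vertex of $H$. The other $n$ stars must cover the $2n$ vertices of $H$. Hence they are
centered at arc vertices, and these arcs form a perfect matching of $H$.

If all stars have at least three leaves, the vertices added for the main stars force every
color to occur in this matching. If all stars are $P_3$, the auxiliary stars use all but one
vertex of each $D_i$, so no color occurs twice. In both cases the matching is rainbow, a
contradiction.
\end{proof}

We pass from rainbow to exact matchings by the usual encoding of color counts as the digits
of a weight; see, e.g., \cite{DGMP}. The graphs grow exponentially, but this does not affect
their equivalence.

\begin{theorem}\label{thm:exact}
For each $k$ there are an integer $p$ and graphs $G'\eq kH'$ on $2^{O(k)}$ vertices, with
two disjoint vertex color classes $V_1$ and $V_2$, such that
\begin{enumerate}[\bf 1.]
\item every edge meets exactly one of $V_1$ and $V_2$;
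\item $G'$ has a perfect matching with exactly $p$ edges inside $V_1$, and $H'$ has none.
\end{enumerate}
In particular, \textsc{Exact Matching} is not \kWL-invariant for any~$k$.
\end{theorem}

\begin{proof}
Take $G\eq{2k+1}H$ from Lemma \ref{lem:rainbow}, with colors $0,\dots,n-1$. Give color $i$
the weight $5^i$, and put $p=\sum_{i<n}5^i$. A perfect matching has weight $p$ if and only
if it is rainbow.

Delete all edges. For each arc $(u,v)$ of weight $w$, add a path from $u$ to $v$ that
consists of $2w+1$ segments of three edges each. Put the two inner vertices of a segment into
$V_1$ if the segment is even-numbered, and into $V_2$ otherwise. This gives $G'\eq kH'$ by
Lemma \ref{lem:game}, and Part~1 is clear.

On each path, a perfect matching uses either all odd-numbered edges or all even-numbered
edges. In the first case it covers both $u$ and $v$ and has $w$ edges inside $V_1$. In the
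second case it covers neither and has no edge inside $V_1$. So the possible numbers of edges
inside $V_1$ are exactly the weights of the perfect matchings of the original graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part 2]
Theorem \ref{thm:stars} deals with $sP_3$. It remains to find subgraphs of $\Fr_s$ and of
$2\,\Sp_s$ outside \rclass k, for some $s=2^{O(k)}$.

Take $G'$, $H'$, and $p$ from Theorem \ref{thm:exact}. Let the graphs have $2s$ vertices and
maximum degree $\Delta$, and let $M$ be the perfect matching of $G'$ given there. Then
$a=|V_1|-p$ edges of $M$ meet $V_1$, and the other $b=s-a$ edges meet $V_2$. By adding
isolated edges inside $V_1$ (and increasing $p$ accordingly), and then inside $V_2$, we
ensure that $a>\Delta+1$ and $b>|V_1|$. Still $s=2^{O(k)}$.

First add to both graphs a vertex $z_1$ joined to $V_1$. The matching $M$ and the edges at
$z_1$ form a subgraph $F_1$ of $\Fr_s$. An embedding of $F_1$ in the extension of $H'$ is a
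bijection. By degrees, it maps $z_1$ to $z_1$, and so $V_1$ onto $V_1$. It therefore maps $M$
to a perfect matching of $H'$ with exactly $p$ edges inside $V_1$, which is impossible. Hence
$F_1\notin\rclass k$.

Now add also a vertex $z_2$ joined to $V_2$. The extension of $G'$ has the spanning subgraph
$F_2=\Sp_a+\Sp_b$. In a copy of $F_2$ in the extension of $H'$, degrees force the center of
$\Sp_b$ to be $z_2$ and the center of $\Sp_a$ to be $z_1$. The edges avoiding the centers form
a perfect matching of $H'$. Since no edge meets both $V_1$ and $V_2$, exactly $a$ of them meet
$V_1$. So $|V_1|-a=p$ of them lie inside $V_1$, which is again impossible. Hence
$F_2\notin\rclass k$.
\end{proof}

The first of the three obstructions persists for \emph{hereditary} classes, that is, for
classes closed under taking induced subgraphs.

\begin{theorem}\label{thm:hered}
Every hereditary class contained in \rclass k is matching-splittable.
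\end{theorem}

\begin{proof}
By \cite{JM}, a hereditary class that is not matching-splittable contains all $K_s$, all
$sP_3$, all $sK_3$, or all $K_{s,s}$. Theorems \ref{thm:core} and \ref{thm:stars} rule out the
first two cases. In the other two, Lemma \ref{lem:game} gives the equivalence of the
witnesses.

For $sK_3$, take $G\eq{2k+1}H$ from Lemma \ref{lem:rainbow}. Add the sets $D_i$ of arc
vertices as before, but keep the old edges. For each $i$, add $|D_i|-1$ disjoint edges with
both ends joined to all of $D_i$. In a partition into triangles, these edges use all but one
vertex of $D_i$, and the last one lies in a triangle with the ends of its arc. So such a
partition exists if and only if the original graph has a rainbow perfect matching.

For $K_{s,s}$, we use the classical reduction from cliques \cite{Johnson}. Put $t=2k+3$. By
Theorem \ref{thm:core} there are $n$-vertex graphs $G\eq{2k+1}H$ of which only $G$ contains
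$K_t$. For large $s$, form a bipartite graph with the vertices and $s-n+t$ extra elements on
one side, and the arcs and $s-t(t-1)$ extra elements on the other. Join all pairs across,
except an arc and its two ends. This graph contains $K_{s,s}$ if and only if some $t(t-1)$
arcs avoid some $n-t$ vertices, that is, if and only if there is a $t$-clique.
\end{proof}

\section{Concluding discussion}

Theorem \ref{thm:main} determines the subgraph-closed classes of bounded dimension. It does
not give an exact list of the members of \rclass k for a fixed $k\ge2$. Nor can the closure
assumption simply be dropped from its criterion: all friendship graphs are in \rclass3 by
Lemma \ref{lem:upper}, although their subgraphs need unbounded dimension.

For individual patterns, we conjecture that the number of disjoint copies of $P_3$ in a
member of \rclass k is bounded in terms of $k$. Theorems \ref{thm:stars} and \ref{thm:hered}
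confirm this for star forests and within hereditary classes. We have not proved it in
general, and we do not know whether \rclass k has bounded treewidth.

There is also a quantitative gap between the two parts of Theorem \ref{thm:main}. The
exponential bound comes from Theorem \ref{thm:exact}, by which \textsc{Exact Matching} needs
dimension $\Omega(\log n)$ on $n$-vertex graphs. Is a logarithmic dimension sufficient?

\begin{thebibliography}{99}

\bibitem{ADH}
M.~Anderson, A.~Dawar, and B.~Holm.
Solving linear programs without breaking abstractions.
{\em J. ACM}, 62(6):48:1--48:26, 2015.

\bibitem{AFKV}
V.~Arvind, F.~Fuhlbr\"uck, J.~K\"obler, and O.~Verbitsky.
On Weisfeiler-Leman invariance: Subgraph counts and related graph properties.
{\em J. Comput. Syst. Sci.}, 113:42--59, 2020.

\bibitem{AFKV2}
V.~Arvind, F.~Fuhlbr\"uck, J.~K\"obler, and O.~Verbitsky.
On the Weisfeiler-Leman dimension of fractional packing.
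arXiv:1910.11325, 2019.

\bibitem{ABDalmau}
A.~Atserias, A.~Bulatov, and V.~Dalmau.
On the power of $k$-consistency.
In {\em Proc. ICALP}, pages 279--290, 2007.

\bibitem{ABDawar}
A.~Atserias, A.~Bulatov, and A.~Dawar.
Affine systems of equations and counting infinitary logic.
{\em Theor. Comput. Sci.}, 410(18):1666--1683, 2009.

\bibitem{CFI}
J.~Cai, M.~F\"urer, and N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
{\em Combinatorica}, 12(4):389--410, 1992.

\bibitem{Dawar}
A.~Dawar.
The nature and power of fixed-point logic with counting.
{\em SIGLOG News}, 2(1):8--21, 2015.

\bibitem{DR}
A.~Dawar and D.~Richerby.
The power of counting logics on restricted classes of finite structures.
In {\em Proc. CSL}, pages 84--98, 2007.

\bibitem{DW}
A.~Dawar and G.~Wilsenach.
Symmetric arithmetic circuits.
arXiv:2002.06451, 2020.

\bibitem{DGMP}
A.~Deza, Y.~Gerard, Y.~Ma, and S.~Pokutta.
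Bounded-support additive Latin transversals.
arXiv:2607.11241, 2026.

\bibitem{Edmonds}
J.~Edmonds.
Maximum matching and a polyhedron with 0,1-vertices.
{\em J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

\bibitem{Foster}
R.~M. Foster.
The average impedance of an electrical network.
In {\em Reissner Anniversary Volume}, pages 333--340. Edwards, 1949.

\bibitem{Godsil}
C.~D. Godsil.
Equiarboreal graphs.
{\em Combinatorica}, 1(2):163--167, 1981.

\bibitem{GM}
M.~Grohe and D.~Marx.
On tree width, bramble size, and expansion.
{\em J. Combin. Theory Ser. B}, 99(1):218--228, 2009.

\bibitem{Hella}
L.~Hella.
Logical hierarchies in PTIME.
{\em Inf. Comput.}, 129(1):1--19, 1996.

\bibitem{Higman}
D.~G. Higman.
Coherent algebras.
{\em Linear Algebra Appl.}, 93:209--239, 1987.

\bibitem{JM}
B.~M.~P. Jansen and D.~Marx.
Characterizing the easy-to-find subgraphs from the viewpoint of polynomial-time
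algorithms, kernels, and Turing kernels.
In {\em Proc. SODA}, 2015. arXiv:1410.0855.

\bibitem{Johnson}
D.~S. Johnson.
The NP-completeness column: An ongoing guide.
{\em J. Algorithms}, 8(3):438--448, 1987.

\bibitem{LB}
M.~Lanzinger and P.~Barcel\'o.
On the power of the Weisfeiler-Leman test for graph motif parameters.
In {\em Proc. ICLR}, 2024.

\bibitem{Neuen}
D.~Neuen.
Homomorphism-distinguishing closedness for graphs of bounded tree-width.
In {\em Proc. STACS}, 2024. arXiv:2304.07011.

\bibitem{PY}
C.~H. Papadimitriou and M.~Yannakakis.
The complexity of restricted spanning tree problems.
{\em J. ACM}, 29(2):285--309, 1982.

\bibitem{Schrijver}
A.~Schrijver.
{\em Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
{\em J. Combin. Theory Ser. B}, 58(1):22--33, 1993.

\bibitem{SYX}
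W.~Sun, Y.~Yang, and S.-J. Xu.
A solution to Godsil's conjecture on the edge-connectivity of graphs in association schemes.
arXiv:2512.22977, 2025.

\end{thebibliography}

\end{document}
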